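\documentclass[reprint,amsmath,amssymb,aps,prx,floatfix]{revtex4-1}

\usepackage{amsthm}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\enc}{\mathcal{E}}
\newcommand{\dic}{\mathcal{D}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{Second-quantized fermionic operators with gate complexity\\ sublinear in the number of fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two compressed second-quantized encodings of $F$ fermions in $M$ modes in which a fermionic operator acts on only a small fraction of the qubits.
In earlier encodings whose qubit count is polylogarithmic in $M$, the gate cost of an operator is at least linear in $F$, the best being $O(F\log(M/F))$.
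Our first encoding is exact, and uses $O(F\log^2M)$ qubits and $O(\sqrt F\log^7M)$ gates per operator.
Our second encoding is drawn at random before the simulation, and reproduces any fixed computation containing $N$ fermionic operators to within error $\epsilon$.
It uses $\log_2\binom MF+o(F)+\polylog(MN/\epsilon)$ qubits and $\polylog(MN/\epsilon)$ gates per operator.
A large fermionic system can therefore be stored in nearly the minimum number of qubits at only polylogarithmic cost in gates.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The electronic structure of molecules and materials is a leading target for quantum computers, which can hold a many-electron wavefunction in exponentially less memory than a list of its amplitudes requires.
Before such a simulation can run, the fermions have to be written in terms of qubits.
This choice fixes two costs: the number $Q$ of qubits, and the number of gates spent each time a fermionic operator is applied.

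The Jordan-Wigner~\cite{jw} and Bravyi-Kitaev~\cite{bk} mappings spend a qubit on each of the $M$ modes, and the latter needs only $O(\log M)$ gates per operator.
If the number $F\le M/2$ of fermions is conserved, however, counting dimensions demands only
\begin{equation}
\label{qstar}
    Q^*=\log_2\binom MF=\Theta\left(F\log\frac MF\right)
\end{equation}
qubits.
The gap between $Q^*$ and $M$ is large in accurate calculations, which use many orbitals per electron.

Several encodings exploit this gap~\cite{tapering,segment,shee,harrison,cheng}.
Kirby, Fuller, Hadfield, and Mezzacapo~\cite{kirby} gave the first whose qubit and gate costs are both polylogarithmic in $M$, namely $O(F^2\log^4M)$ and $O(F^2\log^5M)$, the latter subject to a conjecture on interpolating polynomials.
Carolan and Schaeffer~\cite{cs} reduced these costs to $Q^*+O(F)$ qubits and $O(Q^*)$ gates, which is the best prior result known to us.
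Both encodings pay for compression with a gate cost that is at least linear in $F$.
First quantization~\cite{su} has the same feature, since an operator on a given mode must address the register of every particle.

In this paper we show that the linear cost is unnecessary.
\Cref{prior} compares our encodings with earlier ones.

\begin{table*}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c|}
Reference & Encoding & Qubits & Gates & Error\\\hline
Jordan-Wigner~\cite{jw} & occupation & $M$ & $O(M)$ & $0$\\
Bravyi-Kitaev~\cite{bk} & partial sums & $M$ & $O(\log M)$ & $0$\\
Steudtner-Wehner~\cite{segment} & segment & $M-M/(2F)$ & $O(F^2)$ & $0$\\
Kirby \emph{et al.}~\cite{kirby} & optimal-degree & $O(F^2\log^4M)$ & $O(F^2\log^5M)$ & $0$\\
Carolan-Schaeffer~\cite{cs} & succinct & $Q^*+O(F)$ & $O(Q^*)$ & $0$\\
Carolan-Schaeffer~\cite{cs} & implicit & $Q^*+O(\log(M/F))$ & $O(MFQ^*)$ & $0$\\\hline
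\cref{gate_theorem} & exact & $O(F\log^2M)$ & $O(\sqrt F\log^7M)$ & $0$\\
\cref{random_theorem}(a) & randomized & $O(F\log M)$ & $O(\log M\log(FN/\epsilon))$ & $\epsilon$\\
\cref{random_theorem}(b) & randomized & $Q^*+o(F)+\polylog(MN/\epsilon)$ & $\polylog(MN/\epsilon)$ & $\epsilon$
\end{tabular}
\caption{Second-quantized encodings of $F$ fermions in $M$ modes, with $Q^*=\log_2\binom MF$. Gate counts are per Majorana operator. Our qubit counts include all ancillas. In the last two rows, $\epsilon$ is the total error of a computation with $N$ Majorana operators that is chosen independently of the encoding.}
\label{prior}
\end{table*}

Our first encoding works in the same model as Refs.~\cite{kirby,cs}: it represents every state of at most $F$ fermions, with no error.
It requires
\begin{equation}
    Q=O(F\log^2M)
\end{equation}
qubits, and the number of gates per operator is
\begin{equation}
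\label{exact_cost}
    O\left(\min\left\{F\log M,\ \sqrt F\log^7M\right\}\right).
\end{equation}
The first entry of the minimum is due to Ref.~\cite{cs}, and the second is new.
Up to logarithms, the new cost is the square root of that in Ref.~\cite{cs} and the fourth root of that in Ref.~\cite{kirby}.
The gain over Ref.~\cite{cs} is asymptotic.
It requires $F\gg\log^{12}M$, and for $F=M^\alpha$ with fixed $0<\alpha<1$ it costs a factor $O(\log M)$ in qubits.

Our second encoding improves both costs at once, in exchange for a small error.
We choose it at random before running a computation with $N$ fermionic operators.
For total error $\epsilon$, it requires
\begin{equation}
\label{succinct_cost}
    Q\le Q^*+\frac{2F}{\log_2M}+\polylog(MN/\epsilon)
\end{equation}
qubits and $\polylog(MN/\epsilon)$ gates per operator.
This holds at every filling $F\le M/2$, with no assumption on the Hamiltonian or the wavefunction.
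Once $F$ exceeds a fixed power of $\log(MN/\epsilon)$, the excess over $Q^*$ is $o(F)$, compared with $O(F)$ for the succinct encoding of Ref.~\cite{cs}.
The dependence of the gate cost on $F$ is exponentially smaller.

Random choices at compile time are already part of simulation methods such as qDRIFT~\cite{qdrift}.
That method simulates evolution for time $t$ with $O((\lambda t)^2/\epsilon)$ rotations generated by terms of the Hamiltonian, where $\lambda$ is the sum of the norms of the terms.
For $\lambda t\ge1$, starting from an encoded occupation number state, the simpler version of our randomized encoding runs it on $O(F\log M)$ qubits with
\begin{equation}
    O\left(\frac{(\lambda t)^2}{\epsilon}\,\log M\,\log\frac{F\lambda t}{\epsilon}\right)
\end{equation}
gates.
The two logarithms replace a factor $F^2\log^5M$ in Ref.~\cite{kirby} and a factor $Q^*$ in Ref.~\cite{cs}.
In all three cases $\lambda$ itself can grow with $M$.

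Two constraints make the exact problem difficult.
Gates act at fixed locations, so a circuit cannot cheaply follow a pointer stored in the state.
Also, the stored string must depend only on which modes are occupied, and not on the order in which they were filled, or else interference is lost~\cite{ambainis}.
Classical dictionaries built from expander graphs meet the first constraint~\cite{bmrv,berger,larsen}, but are not designed to meet the second under updates.
We borrow their use of several hash tables, along with the overflow stash of Ref.~\cite{stash}, the polynomial representation of sets of Refs.~\cite{mtz,straggler}, and the compressed tree of Ref.~\cite{patricia}.
Our contribution is a rule for the stash that meets both constraints.

The randomized encoding divides the modes into blocks of limited occupation, as do the segment code~\cite{segment} and classical schemes for compression with local access~\cite{vatedka}.
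Its error analysis follows the way Ambainis treats overflowing hash buckets~\cite{ambainis}.
What we add is that the ordering of the modes can itself be randomized at no cost in gates, which balances the blocks while keeping the fermionic signs cheap.

\subsection{Preliminaries}
\label{prelim}

Let $m=\lceil\log_2M\rceil$, and label the modes by $m$-bit strings in lexicographic order.
We identify an occupation number state $|x\rangle$ with its set $x$ of occupied modes.
Write $x_j\in\{0,1\}$ for the occupation of mode $j$, write $x\oplus j$ for the set with that occupation flipped, and let
\begin{equation}
    \sigma_j(x)=|\{i\in x: i<j\}|\bmod 2.
\end{equation}
The Majorana operators $\gamma_j=a_j^\dagger+a_j$ and $\bar\gamma_j=i(a_j^\dagger-a_j)$ act as
\begin{equation}
\label{majorana}
\begin{split}
    \gamma_j|x\rangle&=(-1)^{\sigma_j(x)}|x\oplus j\rangle,\\
    \bar\gamma_j|x\rangle&=i(-1)^{\sigma_j(x)+x_j}|x\oplus j\rangle.
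\end{split}
\end{equation}

An \emph{encoding} assigns distinct bitstrings $\enc(x)$, called \emph{codewords}, to some family of sets $x$.
It is \emph{exact} if every $x$ with $|x|\le F$ has a codeword.
A circuit implements a Majorana operator if it acts on $|\enc(x)\rangle$ according to \eqref{majorana} whenever $x$ and $x\oplus j$ both have codewords, with its ancillas beginning and ending in $|0\rangle$.
The index $j$ is known when the circuit is compiled.
We count one- and two-qubit gates with arbitrary connectivity, and use no quantum random access memory.

The electronic structure Hamiltonian is a real linear combination of \emph{terms}
\begin{equation}
\label{terms}
    \Gamma+\Gamma^\dagger\quad\text{or}\quad i(\Gamma-\Gamma^\dagger),
\end{equation}
where $\Gamma$ is $a_i^\dagger a_j$ or $a_i^\dagger a_j^\dagger a_ka_l$.
Rotations generated by terms reduce to controlled Majorana operators (\cref{rotation_corollary}), so we concentrate on the latter.

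\section{Encoding states}
\label{states}

Our exact encoding will have the following properties:
\begin{enumerate}
    \item Each mode $j$ has a fixed set $S_j$ of bit positions, its \emph{window}, outside which $\enc(x)$ and $\enc(x\oplus j)$ agree.
    \item A small Boolean circuit computes $x_j$ and $\sigma_j(x)$ from the restriction of $\enc(x)$ to $S_j$.
    \item If $x\oplus j$ has a codeword, the same circuit computes the restriction of $\enc(x\oplus j)$ to $S_j$.
\end{enumerate}
Property 2 implies that the codewords are distinct.
We define $\enc$ here and verify the properties in \cref{operations}.

The construction has two stages.
The first deals with the sign $\sigma_j(x)$, which depends on many modes.
For a bitstring $v$ of length at most $m$, let $x[v]$ be the set of occupied modes whose labels begin with $v$.
Define the \emph{summary} of a set $y$ of modes by
\begin{equation}
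    \langle y\rangle=(\min y,\ |y|\bmod2),\qquad\langle\emptyset\rangle=\bot.
\end{equation}
A \emph{key} is a bitstring of length less than $m$.
We say that a key $v$ \emph{branches} if $x[v0]$ and $x[v1]$ are both nonempty, and in that case we form the \emph{record}
\begin{equation}
    \big(v,\ \langle x[v0]\rangle,\ \langle x[v1]\rangle\big).
\end{equation}
Let $R(x)$ be the set of these records.
For example, if $x=\{001,100,101\}$, then the empty string branches, with summaries $(001,1)$ and $(100,0)$, and so does the key $10$, with summaries $(100,1)$ and $(101,1)$.

A binary tree with $|x|\ge1$ leaves has $|x|-1$ branching nodes, so $|R(x)|<F$.
We identify a key $v$ with the integer whose binary expansion is $1v$, which is less than $2^m$.
A record is then an integer of
\begin{equation}
    w=3m+2
\end{equation}
bits.
We call any set of at most $F$ records with distinct keys a \emph{dictionary}.

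The second stage stores a dictionary $R$.
Let $p$ be the least prime with $p\equiv1\pmod{2^w}$, and fix $\omega\in\Fp$ of multiplicative order $2^w$.
Linnik's theorem~\cite{linnik} states that the least prime congruent to $1$ modulo $q$ is $q^{O(1)}$, so elements of $\Fp$ have $O(m)$ bits.
Let $n$ be the least power of two with
\begin{equation}
\label{ndef}
    n^2\ge8F.
\end{equation}
Fix polynomials $g_1,\dots,g_m$ over $\Fp$ of degree less than $2n$.
Reading their values as integers in $\{0,\dots,p-1\}$, define the hash functions
\begin{equation}
    h_k(v)=g_k(v)\bmod n.
\end{equation}

We use $m$ tables of $n$ \emph{buckets} each.
Bucket $a$ of table $k$ contains the set $R_{k,a}$ of records in $R$ whose key $v$ has $h_k(v)=a$.
Thus each key has $m$ buckets, one per table, and its record belongs to all of them.
A bucket is \emph{overfull} if $|R_{k,a}|>n$.
A key is \emph{blocked} if all of its buckets are overfull.
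The bitstring $\dic(R)$ consists of three parts:
\begin{enumerate}
    \item[(i)] For each bucket, its \emph{load} $|R_{k,a}|$ and the coefficients of
    \begin{equation}
    \label{sketch}
        P_{k,a}(z)=\prod_{r\in R_{k,a}}(1-\omega^rz)\bmod z^{n+1}.
    \end{equation}
    \item[(ii)] For each bucket, a \emph{flag} $f_{k,a}$, equal to $1$ if the bucket is overfull and $0$ otherwise.
    \item[(iii)] The \emph{stash}, which is the sorted list of the records of $R$ whose keys are blocked, padded with blanks to length $2n$.
\end{enumerate}
The codeword of $x$ is
\begin{equation}
\label{codeword}
    \enc(x)=\big(\langle x\rangle,\ \dic(R(x))\big).
\end{equation}

This definition makes sense provided the stash is long enough for every dictionary, including those that crowd particular buckets.
Almost every choice of hash functions ensures this:

\begin{theorem}
\label{qubit_theorem}
Choose $g_1,\dots,g_m$ independently and uniformly.
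With probability at least $1-2^{-nm}$, every dictionary has fewer than $2n$ blocked keys.
For any such choice, $\enc(x)$ is defined for all $|x|\le F$ and has length $O(F\log^2M)$.
\end{theorem}

\noindent
The proof is in Appendix~\ref{proofs}.
Randomness serves here only to find the hash functions: one good choice works for all states and all computations, and we fix one from now on.
Appendix~\ref{explicit} gives a deterministic choice, at the price of higher powers of $\log M$.

\section{Encoding operations}
\label{operations}

The polynomial \eqref{sketch} determines the contents of a bucket as long as the bucket is not overfull.
The polynomial of an overfull bucket can still be updated, and it becomes readable again when the load falls.
A stored record becomes blocked only when its last readable bucket overflows.
The operation that causes this overflow has that bucket in its window, so it can read the record and copy it to the stash.
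Each operation therefore needs a few buckets, the flags, and the stash.
Balancing the capacity of a bucket against the number of flags gives the square root in the following theorem.

\begin{theorem}
\label{gate_theorem}
For all $M\ge2$ and $1\le F\le M$, there is an exact encoding on $O(F\log^2M)$ qubits, including ancillas, in which every Majorana operator and its controlled version can be implemented without error in the number of gates given by \eqref{exact_cost}.
\end{theorem}

\begin{proof}
If $F\le m^{12}$, then $Fm\le\sqrt Fm^7$.
In this case we use the sorted list of occupied modes from Ref.~\cite{cs}, which takes $O(Fm)$ qubits and gates (its circuit is recalled in the proof of \cref{random_theorem}).
Assume now that $F>m^{12}$, and use the encoding \eqref{codeword}.
We will establish properties 1--3 with a Boolean circuit of size $O(nm^7)$.
\Cref{reversible_lemma}, below, turns this into a quantum circuit with $O(nm^7)=O(\sqrt Fm^7)$ gates and ancillas.
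Since $\sqrt Fm^7<Fm$, the qubit count then follows from \cref{qubit_theorem}.

All lists in the circuit have fixed lengths and are padded with blanks.
By a \emph{batch} we mean the evaluation of one polynomial of degree less than $2n$ at $2n$ points of $\Fp$.
A batch costs $O(nm^4)$ gates; this and the other standard circuits we use are collected in Appendix~\ref{arithmetic}.

\emph{Reading a record.}
For a key $v$ known at compile time, let $S(v)$ consist of the loads and polynomials of the $m$ buckets of $v$, together with all flags and the stash.
\Cref{decoding_lemma}, below, lists the records of a bucket that is not overfull in $O(nm^5)$ gates.
Apply it to each bucket of $v$, and replace the output by blanks if the bucket is flagged.
Appending the stash gives a list $C$ of length $(m+2)n$, whose nonblank entries all belong to $R$.

If $R$ has a record with key $v$, then $C$ contains it.
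Indeed, either some bucket of $v$ is not overfull, or $v$ is blocked and the record is in the stash.
Scanning $C$ therefore returns the record or shows that there is none.
The total cost is $O(nm^6)$.

\emph{Writing a record.}
Let $R'$ be a dictionary that agrees with $R$ except possibly at the key $v$, where a record may be added, removed, or replaced.
Only the buckets of $v$ change, so $\dic(R)$ and $\dic(R')$ agree outside $S(v)$.
We compute the new contents of $S(v)$ from the old contents and the new record.

First read the old record as above.
In each bucket of $v$, divide the polynomial by the factor of the old record and multiply it by the factor of the new one, using the factor $1$ for an absent record.
Multiplication by $1-\beta z$ modulo $z^{n+1}$ sends the coefficients $c_i$ to $c_i-\beta c_{i-1}$, and division is given by the recurrence $c'_i=c_i+\beta c'_{i-1}$.
Both take $O(n)$ field operations and are valid at any load.
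Then update the loads and flags of these buckets.

It remains to find the new stash.
Form $C'$ from $C$ by blanking the entries with key $v$ and appending the new record, if any.
All nonblank entries of $C'$ belong to $R'$.
We claim that
\begin{equation}
\label{stash_claim}
    \text{the stash of $R'$ is contained in $C'$.}
\end{equation}
Let $r\in R'$ have a key $u$ that is blocked in $R'$.
If $u=v$, then $r$ is the appended record.
Otherwise $r\in R$, and there are two cases.
If $u$ is blocked in $R$, then $r$ is in the old stash.
If it is not, then some bucket of $u$ is overfull in $R'$ but not in $R$.
The load of that bucket has changed, so it is a bucket of $v$.
It was not overfull in $R$, so its records, including $r$, were listed in $C$.
This proves \eqref{stash_claim}.

The new stash thus consists of exactly those entries of $C'$ whose keys are blocked in $R'$.
To identify them, use the new flags $f'_{k,a}$ to expand
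\begin{equation}
    W_k(z)=\prod_{a=0}^{n-1}\left[f'_{k,a}(z-a)+1-f'_{k,a}\right]
\end{equation}
for each $k$, at a total cost of $O(nm^5)$.
The roots of $W_k$ are the overfull buckets of table $k$.
Hence $u$ is blocked in $R'$ if and only if $W_k(h_k(u))=0$ for all $k$.
For each $k$, evaluate $g_k$ at the keys in $C'$, keep the lowest $\log_2n$ bits of each value, and evaluate $W_k$ at the results.
As $C'$ has length $O(mn)$, this takes $O(m^2)$ batches in all, or $O(nm^6)$ gates.

Finally, blank the entries that are not blocked, sort, blank repeated entries, and sort again with blanks last.
This costs $O(nm^4)$.
By \cref{qubit_theorem}, the first $2n$ entries are the new stash.
A write therefore also costs $O(nm^6)$.

\emph{Flipping a mode.}
Let $v_0,\dots,v_m$ be the prefixes of $j$, where $v_l$ has length $l$.
For $l\ge1$, let $u_l$ be $v_l$ with its last bit flipped.
The window $S_j$ consists of the summary $\langle x\rangle$ and $S(v_0)\cup\dots\cup S(v_{m-1})$.

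Read the records with keys $v_0,\dots,v_{m-1}$.
Starting from $\langle x[v_0]\rangle=\langle x\rangle$, we find $\langle x[v_{l+1}]\rangle$ and $\langle x[u_{l+1}]\rangle$ for $l=0,\dots,m-1$ in turn.
If $v_l$ has a record, both summaries appear in it.
If it has none and $\langle x[v_l]\rangle=\bot$, both are $\bot$.
Otherwise one of the two sets equals $x[v_l]$ and the other is empty, and bit $l+1$ of $\min x[v_l]$ tells us which.

Now $x_j=1$ if and only if $\langle x[v_m]\rangle\ne\bot$.
The occupied modes preceding $j$ form the disjoint union of the sets $x[u_l]$ for which bit $l$ of $j$ is $1$, so $\sigma_j(x)$ is the sum of their parities.
This gives property 2.

Let $x'=x\oplus j$, and suppose $|x'|\le F$.
We have $x'[u_l]=x[u_l]$ for all $l$, and $x'[v_m]$ is $\{j\}$ or empty according to $x_j$.
Also $x'[v_{l-1}]$ is the disjoint union of $x'[v_l]$ and $x'[u_l]$, so its summary is determined by theirs.
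Working from $l=m$ down to $l=1$, we obtain $\langle x'\rangle$ and the new record, or absence of one, at each of $v_0,\dots,v_{m-1}$.
Every other key $v$ has $x'[v]=x[v]$, so no other record changes.

Perform these $m$ writes one after another.
Each key present at an intermediate stage branches for $x$ or for $x'$, and hence for the larger of these two sets.
There are fewer than $F$ such keys, so every intermediate set of records is a dictionary.
This gives properties 1 and 3.
The two passes through the summaries cost $O(m^2)$, and the $2m$ reads and writes cost $O(nm^7)$.
\end{proof}

The argument used two lemmas, both proved in Appendix~\ref{proofs}.
The first is a circuit version of root finding by Graeffe transforms~\cite{graeffe}.
The second is Bennett's method~\cite{bennett} applied to a window.

\begin{lemma}
\label{decoding_lemma}
There is a Boolean circuit of size $O(nm^5)$ that, for any $Y\subseteq\{0,\dots,2^w-1\}$ with $|Y|\le n$, maps the coefficients of $\prod_{r\in Y}(1-\omega^rz)$ to the sorted list of $Y$.
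\end{lemma}

\begin{lemma}
\label{reversible_lemma}
Suppose an encoding has properties 1--3 for mode $j$, with a Boolean circuit of size at most $T$, where $T\ge|S_j|$.
Then $\gamma_j$, $\bar\gamma_j$, and their controlled versions can be implemented with $O(T)$ gates and $O(T)$ ancillas.
\end{lemma}

Product formulas, qDRIFT, and coupled-cluster circuits all use rotations generated by terms.
These follow from the construction in Ref.~\cite{kirby}, which we repeat in Appendix~\ref{proofs}:

\begin{corollary}
\label{rotation_corollary}
A rotation generated by a term \eqref{terms} can be applied to an $F$-fermion state using one extra qubit, $O(1)$ single-qubit gates, and $O(1)$ controlled Majorana operators, with at most $F+4$ fermions present at any stage.
Its gate cost in the exact encoding is therefore \eqref{exact_cost}.
\end{corollary}

Unlike the encodings of Refs.~\cite{kirby,cheng}, ours is not linear under bitwise addition.
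This is necessary.
In Appendix~\ref{linear} we show that any exact linear encoding on fewer than $M$ qubits needs at least $F/4$ gates for some Majorana operator.

\section{Randomized encoding}
\label{randomized}

The tables and the stash protect against states that crowd a few buckets.
If the modes are shuffled after the computation has been fixed, then such states carry very little amplitude, and a single table suffices.

By a \emph{computation} we mean a circuit on the fermions and on some auxiliary qubits, which are not counted in $Q$.
It starts from the fermionic vacuum.
It applies $N\ge1$ Majorana operators, each possibly controlled by an auxiliary qubit, interleaved with arbitrary unitaries on the auxiliary qubits.
It ends by measuring the occupation numbers and the auxiliary qubits.
We assume that at most $F$ fermions are present at every stage.
By \cref{rotation_corollary}, after replacing $F$ with $F+4$ this covers preparing an occupation number state and applying any sequence of rotations generated by terms.

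Fix $0<\epsilon\le1/2$ and $0<\delta\le1$, and set
\begin{equation}
\label{random_parameters}
\begin{aligned}
    \Lambda&=\ln\frac{4FN^2}{\epsilon^2},&
    L&=\max\left\{1,\left\lfloor\frac{\delta^2F}{3\Lambda}\right\rfloor\right\},\\
    K&=\left\lceil\frac ML\right\rceil,&
    B&=\left\lfloor(1+\delta)\frac FL\right\rfloor.
\end{aligned}
\end{equation}
Since $\max\{1,\lfloor y\rfloor\}>y/2$ for all $y>0$, we have
\begin{equation}
\label{Bbound}
    B\le12\Lambda/\delta^2.
\end{equation}
Add empty modes to bring the total to $LK$.
Put all the modes in a uniformly random order, and use this order to define the signs in \eqref{majorana}.
Cut the ordered modes into $L$ consecutive \emph{blocks} of $K$ modes each.

Call $x$ \emph{good} if no block holds more than $B$ fermions.
Only good sets have codewords.
The codeword stores the occupied subset of each block in a separate register, and stores the $L$ parities of the blocks in $L$ further qubits using the Bravyi-Kitaev mapping.
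The window of a mode then consists of one block register and $O(\log M)$ parity qubits.
Storing each subset as a sorted list gives part (a) of the next theorem.
Storing its position in an enumeration of all subsets of size at most $B$ gives part (b).

\begin{theorem}
\label{random_theorem}
Let $1\le F\le M/2$.
For any computation chosen independently of the random order, the decoded output distribution differs from the ideal one by at most $\epsilon$ in total variation distance, on average over the order.
Including ancillas, the costs can be taken to be either of the following:
\begin{enumerate}
    \item[(a)] $O(F\log M)$ qubits and $O(\Lambda\log M)$ gates per Majorana operator, with $\delta=1$.
    \item[(b)] At most $(1+2\delta)Q^*+T$ qubits and $T$ gates per Majorana operator, where $T=\poly(\Lambda,\log M,1/\delta)$.
\end{enumerate}
\end{theorem}

\noindent
The proof is in Appendix~\ref{proofs}.
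Taking $\delta=1/m^2$ in part (b) and using $Q^*\le Fm$ gives \eqref{succinct_cost}.
The leading term $Q^*$ cannot be reduced by randomization, because a uniformly random set of $F$ modes can be recovered from $Q$ qubits with probability at most $2^{Q-Q^*}$.

The constants in part (a) are moderate.
For $F=10^4$, $M=10^7$, $N=10^{12}$, and $\epsilon=10^{-2}$, \eqref{random_parameters} gives $L=44$ and $B=454$, and a position within a block takes $18$ bits.
The codeword has about $3.6\times10^5$ qubits, of which an operator acts on about $8200$.
A single sorted list has $2.4\times10^5$ qubits, and an operator acts on all of them.

\section{Conclusion}
\label{conclusion}

We have shown that compressing a fermionic system does not force the cost of its operators to grow linearly with the number of fermions.
An exact encoding can achieve $O(\sqrt F\log^7M)$ gates on $O(F\log^2M)$ qubits.
A randomized encoding can achieve polylogarithmically many gates on nearly $\log_2\binom MF$ qubits.

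These results concern gate counts for operators whose mode indices are known classically.
We do not claim to improve the circuit depth of Ref.~\cite{cs}, or the cost of selecting among all modes in superposition.
We have also not optimized the powers of $\log M$ in the exact encoding, and the randomized encoding is the one more likely to be useful at realistic sizes.

Two questions remain open.
Our lower bound covers only linear encodings, so we do not know whether an exact encoding on $F\polylog M$ qubits can have gate cost well below $\sqrt F$.
We also do not know whether an exact encoding on $O(Q^*)$ qubits can have gate cost sublinear in $F$ when $F=M^\alpha$ with $0<\alpha<1$.

\appendix

\section{Proofs}
\label{proofs}

We give the remaining proofs in the order of the statements in the main text.

\begin{proof}[Proof of \cref{qubit_theorem}]
Fix sets $O_1,\dots,O_m\subseteq\{0,\dots,n-1\}$, each of size at most $n/8$, and fix $2n$ distinct keys.
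Distinct keys are distinct elements of $\Fp$.
A uniform polynomial of degree less than $2n$ takes independent uniform values at $2n$ distinct points, so the $2nm$ values $h_k(v)$ at our keys are independent.
Since $p>2^w\ge n$, each satisfies
\begin{equation}
    \Pr[h_k(v)\in O_k]\le\frac n8\cdot\frac{\lceil p/n\rceil}{p}\le\frac14.
\end{equation}
The probability that $h_k(v)\in O_k$ for all $k$ and all $2n$ keys is thus at most $2^{-4nm}$.

There are at most $2^{nm}$ choices of the sets and at most $2^{2nm}$ choices of the keys.
By a union bound, the following holds with probability at least $1-2^{-nm}$: for every choice of the sets, fewer than $2n$ keys satisfy $h_k(v)\in O_k$ for all $k$.

Now take any dictionary, and let $O_k$ be the set of overfull buckets in table $k$.
The loads in a table sum to at most $F$, so $|O_k|\le F/n\le n/8$ by \eqref{ndef}.
Hence fewer than $2n$ keys are blocked.

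Each of the $mn$ buckets stores a load, a flag, and $n$ nonconstant coefficients, which take $O(nm)$ bits.
The stash takes $O(nm)$ bits and $\langle x\rangle$ takes $O(m)$.
The total is $O(n^2m^2)=O(F\log^2M)$, because $n^2<32F$.
\end{proof}

\begin{proof}[Proof of \cref{decoding_lemma}]
Let $G_w$ be the given polynomial, and define $G_{w-1},\dots,G_1$ by
\begin{equation}
    G_{l-1}(z^2)=G_l(z)G_l(-z).
\end{equation}
This takes $w-1$ polynomial multiplications.
Let $\omega_l=\omega^{2^{w-l}}$, which has order $2^l$.
The identity $(1-\beta z)(1+\beta z)=1-\beta^2z^2$ gives
\begin{equation}
    G_l(z)=\prod_{r\in Y}(1-\omega_l^rz).
\end{equation}
Write $Y_l=\{r\bmod2^l:r\in Y\}$, so that $|Y_l|\le n$ and $Y_w=Y$.
For $0\le b<2^l$, we have $G_l(\omega_l^{-b})=0$ if and only if $b\in Y_l$.

We compute $Y_1,\dots,Y_w$ in turn.
The candidates for $Y_1$ are $0$ and $1$.
For $l>1$, the candidates for $Y_l$ are $b$ and $b+2^{l-1}$ with $b\in Y_{l-1}$.
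In either case there are at most $2n$ candidates, they are distinct, and they include all of $Y_l$.
Compute $\omega_l^{-b}$ for each candidate $b$ by repeated squaring, in $O(nm^3)$ gates altogether.
Evaluate $G_l$ at these points in one batch.
Blank the candidates with nonzero values, sort, and keep the first $n$ entries.
Each round costs $O(nm^4)$, and there are $w=O(m)$ rounds.
\end{proof}

\begin{proof}[Proof of \cref{reversible_lemma}]
If a function $f$ has a Boolean circuit of size $T$, then
\begin{equation}
    U_f:|y\rangle|z\rangle\mapsto|y\rangle|z\oplus f(y)\rangle
\end{equation}
can be implemented with $O(T)$ NOT, CNOT, and Toffoli gates and $O(T)$ ancillas that return to zero~\cite{bennett}.
Each Toffoli gate is exactly a product of $O(1)$ one- and two-qubit gates.

First compute $x_j$ and $\sigma_j(x)$ in this way, apply the phase in \eqref{majorana}, and uncompute them.
Next let $f$ be the map of windows in property 3, and let $y$ and $y'$ be the windows of $\enc(x)$ and $\enc(x\oplus j)$.
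Both sets have codewords, so $f(y)=y'$ and $f(y')=y$.
Therefore
\begin{equation}
    |y\rangle|0\rangle\xrightarrow{U_f}|y\rangle|y'\rangle\xrightarrow{\text{swap}}|y'\rangle|y\rangle\xrightarrow{U_f}|y'\rangle|0\rangle.
\end{equation}
By property 1, the result is $|\enc(x\oplus j)\rangle$ with the correct phase.

For the controlled version, control only the phase and the swap.
When the control is $0$, the circuit is the identity because $U_f^2=1$.
\end{proof}

\begin{proof}[Proof of \cref{rotation_corollary}]
Expanding a term \eqref{terms} gives a real linear combination of at most $16$ distinct Hermitian operators $P$, each a phase times a product of at most four Majorana operators on the modes of $\Gamma$.
In the occupation number basis these are Pauli strings, and they all flip the same set of modes.
The matrix of $\Gamma$ is real, so the term is either real or purely imaginary.
Hence the strings with nonzero coefficients all have the same parity of $Y$ factors.
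Pauli strings that flip the same set and have the same parity of $Y$ factors commute.
The rotation is thus a product of at most $16$ rotations $e^{i\theta P}$.

To apply $e^{i\theta P}$, take an extra qubit in $|0\rangle$ and apply a Hadamard gate, controlled-$P$, and another Hadamard gate.
The extra qubit is then $|0\rangle$ on the $+1$ eigenspace of $P$ and $|1\rangle$ on the $-1$ eigenspace.
Apply $e^{i\theta Z}$ to it and undo the first three steps.
Controlled-$P$ consists of at most four controlled Majorana operators and a phase on the control.
Only the occupations of the modes of $\Gamma$ ever change, so at most $F+4$ fermions are present.
\end{proof}

\begin{proof}[Proof of \cref{random_theorem}]
\emph{Probability of overflow.}
Fix a set $x$ of at most $F$ of the original modes.
If $L=1$, then $B\ge F$ and $x$ is good.
Otherwise $\mu=F/L$ is at least $3\Lambda/\delta^2$.
Adding modes to $x$ only increases the loads, so assume $|x|=F$.
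The number $X$ of its modes in a given block is hypergeometric with mean $\mu$.
The moment generating function of such a variable is at most that of the corresponding binomial variable~\cite[Theorem 4]{hoeffding}, so the Chernoff bound applies:
\begin{equation}
    \Pr[X>(1+\delta)\mu]\le e^{-\delta^2\mu/3}\le e^{-\Lambda}.
\end{equation}
Summing over the $L\le F$ blocks gives
\begin{equation}
\label{bad_probability}
    \Pr[x\text{ is not good}]\le Fe^{-\Lambda}=\frac{\epsilon^2}{4N^2}.
\end{equation}

\emph{Error of the computation.}
Let $\psi_l$ be the ideal state after the $l$th Majorana operator, and let $e_l$ be the norm of its component on sets that are not good.
The vacuum is good, so $e_0=0$.
Reordering the modes changes each occupation number state only by a sign.
The probability of finding a given set $x$ in $\psi_l$ is therefore independent of the order.
By \eqref{bad_probability},
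\begin{equation}
\label{mean_error}
    \mathbb{E}[e_l]\le\sqrt{\mathbb{E}[e_l^2]}\le\frac{\epsilon}{2N}.
\end{equation}

Let $V$ send $|x\rangle$ to $|\enc(x)\rangle$, with ancillas in $|0\rangle$, if $x$ is good, and to zero otherwise.
Unitaries on the auxiliary qubits commute with $V$ and preserve $e_l$, so we leave them out of the notation.
Let $A_l$ be the $l$th Majorana operator, with its control if it has one, and let $U_l$ be its circuit.
The operator $A_l$ permutes basis states up to phases.

The difference $U_lV-VA_l$ annihilates a basis state if it and its image under $A_l$ are both good, or if neither is.
Consider the part of $\psi_{l-1}$ on good states whose images are not good.
It has norm at most $e_l$, and $VA_l$ annihilates it.
The part on states that are not good but have good images has norm at most $e_{l-1}$, and $V$ annihilates it.
Hence
\begin{equation}
    \|U_lV\psi_{l-1}-V\psi_l\|\le e_{l-1}+e_l.
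\end{equation}
The $U_l$ are unitary, so these errors add.
The final state $\phi$ of the encoded computation satisfies $\|\phi-V\psi_N\|\le\sum_{l=1}^N(e_{l-1}+e_l)$.

Extend $V$ to an isometry $\bar V$ by sending the sets that are not good to new orthonormal basis vectors.
Then $\|\bar V\psi_N-V\psi_N\|=e_N$, so
\begin{equation}
    \|\phi-\bar V\psi_N\|\le2\sum_{l=1}^Ne_l.
\end{equation}
Measuring $\bar V\psi_N$ and decoding gives the ideal distribution.
The total variation distance between measurements of two unit vectors is at most the norm of their difference.
By \eqref{mean_error}, its mean is at most $\epsilon$.

\emph{Signs.}
The bit $\sigma_j(x)$ is the parity of the blocks before that of $j$, plus the parity of the occupied modes before $j$ within its block.
In the Bravyi-Kitaev representation of $L$ bits, the parity of an initial segment is a sum of $O(\log(2L))$ stored bits, and flipping one bit changes $O(\log(2L))$ stored bits, at positions fixed in advance~\cite{bk}.
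The parity register thus contributes $O(\log M)$ gates.
By \cref{reversible_lemma}, it remains to give a Boolean circuit for one block.

\emph{Part (a).}
Store a block as a sorted list of $B$ entries of $\lceil\log_2(K+1)\rceil$ bits, padded with a blank that exceeds every position, as in Ref.~\cite{cs}.
Comparing each entry with the position of $j$ gives $x_j$ and the parity within the block.
Entries less than $j$ are unchanged by the flip.
If $x_j=1$, each remaining entry is replaced by its successor, with a blank in the last place.
If $x_j=0$, the first remaining entry is replaced by $j$ and each later one by its predecessor.
This circuit has size $O(B\log M)$, which is $O(\Lambda\log M)$ by \eqref{Bbound}.
Since $LB\le2F$, the registers and ancillas total $O(F\log M)$ qubits.

\emph{Part (b).}
Store the subset $\{c_1<\dots<c_k\}$ of $\{0,\dots,K-1\}$ as the integer
\begin{equation}
    \sum_{i=0}^{k-1}\binom Ki+\sum_{i=1}^k\binom{c_i}{i}.
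\end{equation}
This is enumerative coding~\cite{cover}.
It is a bijection from the subsets of size at most $B$ to $\{0,\dots,Z-1\}$, where $Z=\sum_{k\le B}\binom Kk$.
To invert it, find $k$ from the first sum and subtract that sum.
Then, for $i=k,\dots,1$, find by binary search the largest $c_i$ for which $\binom{c_i}{i}$ does not exceed the remainder, and subtract it.
Both directions have circuits of size $\poly(B,\log M)$.
Decoding, applying the circuit of part (a), and encoding again therefore takes $\poly(\Lambda,\log M,1/\delta)$ gates and ancillas.

To count the qubits, let $\rho=F/(LK)\le1/2$, so that $B\le(1+\delta)\rho K$.
Since $\rho/(1-\rho)\le1$,
\begin{equation}
\begin{split}
    1&\ge\sum_{k\le B}\binom Kk\rho^k(1-\rho)^{K-k}\\
    &\ge Z(1-\rho)^K\left(\frac{\rho}{1-\rho}\right)^{(1+\delta)\rho K}.
\end{split}
\end{equation}
Let $H_2$ be the binary entropy.
Taking logarithms gives
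\begin{equation}
\begin{split}
    \frac{\log_2Z}{K}&\le\log_2\frac1{1-\rho}+(1+\delta)\rho\log_2\frac{1-\rho}{\rho}\\
    &\le(1+\delta)H_2(\rho).
\end{split}
\end{equation}
The function $u\mapsto uH_2(F/u)$ has derivative $-\log_2(1-F/u)$, which lies in $[0,1]$ for $u\ge2F$.
Also $M\le LK<M+L$.
Together with the standard bound $\binom MF\ge2^{MH_2(F/M)}/(M+1)$, this gives
\begin{equation}
    LKH_2(\rho)\le Q^*+\log_2(M+1)+L.
\end{equation}
The length $L\lceil\log_2Z\rceil+L$ of a codeword is therefore at most
\begin{equation}
    (1+\delta)Q^*+2\log_2(M+1)+4L.
\end{equation}
Finally, $\Lambda>4/3$ implies $4L\le4+\delta F$, and $\binom MF\ge(M/F)^F\ge2^F$ implies $F\le Q^*$.
The length is thus at most $(1+2\delta)Q^*+O(\log M)$.
Absorbing the last term and the ancillas into $T$ completes the proof.
\end{proof}

\section{Lower bound for linear encodings}
\label{linear}

Here we view $x$ as a vector in $\mathbb{F}_2^M$.
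The following is a worst-case analogue of known limits on locally decodable linear source codes~\cite{makhdoumi}.

\begin{proposition}
Let $F\ge2$, and let $\enc(x)=Ax$ be an exact encoding, where $A$ is a matrix over $\mathbb{F}_2$ with fewer than $M$ rows.
Then some Majorana operator requires at least $F/4$ gates.
\end{proposition}

\begin{proof}
Suppose not, and fix $j$.
The circuits for $\gamma_j$ and $\bar\gamma_j$ together act on a set $S$ of at most $F-1$ codeword qubits.
For $|x|\le F-1$, their product multiplies $|Ax\rangle$ by $i(-1)^{x_j}$, by \eqref{majorana}.
For such $x$, the bit $x_j$ is therefore determined by $A_Sx$, where $A_S$ consists of the rows in $S$.

If column $j$ of $A_S$ were in the span of the other columns, it would be a sum of at most $|S|$ of them.
Their indices would form a set $y$ with $j\notin y$ and $|y|\le F-1$, whose codeword agrees on $S$ with that of $\{j\}$.
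This is impossible.
Hence some combination of the rows of $A_S$ equals $1$ in column $j$ and $0$ in every other column.
As this holds for all $j$, the matrix $A$ has rank $M$, a contradiction.
\end{proof}

\section{Explicit hash functions}
\label{explicit}

Ta-Shma, Umans, and Zuckerman~\cite{tuz} construct dispersers with logarithmic seed length and logarithmic entropy loss.
In our notation, for any power of two $s\le2^m$ they give $d=\poly(m)$ functions $h_1,\dots,h_d$ from $m$-bit strings to a set of size $n$, where $s/\poly(m)\le n\le s$.
The functions are computable in time $\poly(m)$, and the values they take on any $s$ distinct inputs cover at least half of that set.

Take $s=\Theta(\sqrt F)$ and use these functions for $d$ tables of $n$ buckets.
Give the stash length $s$.
Call a bucket overfull when its load exceeds $b=\lceil2dF/n\rceil$, and keep its polynomial modulo $z^{b+1}$.
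The number of overfull buckets in all tables together is at most $dF/(b+1)<n/2$, so fewer than $s$ keys are blocked.

The proof of \cref{gate_theorem} now applies with the hash functions evaluated directly, and with lists and polynomials of length $\sqrt F\poly(m)$.
It gives an exact encoding with $F\polylog M$ qubits and $\sqrt F\polylog M$ gates that involves no random choice.

\section{Circuits for polynomial arithmetic}
\label{arithmetic}

Elements of $\Fp$ have $O(m)$ bits, so addition and multiplication have Boolean circuits of size $O(m^2)$.
Raising an element to a $w$-bit power takes $O(m)$ multiplications.

The field contains roots of unity of order $2^w\ge4M^3$, so it supports fast Fourier transforms of all the lengths we use.
Two polynomials of degree $O(n)$ can then be multiplied in $O(n\log n)$ field operations.
A product of $n$ polynomials of degree at most one can be expanded in $O(n\log^2n)$ operations.
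A polynomial of degree less than $2n$ can be evaluated at $2n$ arbitrary points, not necessarily distinct, in $O(n\log^2n)$ operations~\cite[Chapters 8--10]{mca}.

These algorithms divide only by monic polynomials of known degree and by constants.
They are therefore fixed sequences of additions, subtractions, and multiplications, and translate directly into circuits.
Since $\log n=O(m)$, each has size $O(nm^4)$.

Batcher's network sorts $\ell$ items with $O(\ell\log^2\ell)$ comparisons at fixed positions~\cite{batcher}.
For items of $O(m)$ bits and $\ell=O(mn)$, this is a circuit of size $O(\ell m^3)$.

\end{document}
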